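# Large frequency moments in random order: a short proof and a correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Woodruff and Zhou state that, for every $p>2$, the moment $F_p$ of a random-order stream can be $(1\pm\varepsilon)$-approximated in $\tilde O(n^{1-2/p}\varepsilon^{-4/p})$ bits. We give a short, elementary proof based on one rule: start counting an item when two of its copies arrive close together. The proof covers every $\varepsilon$ when $2<p\le4$, and $\varepsilon\ge n^{-1/(2p-4)}$ when $p>4$. The restriction is necessary: for $p>4$, the statement is false at $\varepsilon=n^{-a}$ whenever $1/(2p-4)<a<1/2$.

## 1. Introduction

A stream consists of $m\le n^{O(1)}$ updates from $[n]$. Item $i$ occurs $f_i$ times, and $F_p=\sum_i f_i^p$. To *estimate* $F_p$ is to output a value in $(1\pm\varepsilon)F_p$ with probability at least $2/3$. In the random-order model the frequencies are arbitrary, the order is uniformly random, and the algorithm makes one pass.

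Throughout, $p>2$ is a fixed real number, $0<\varepsilon\le1/2$, and $n$ is large. Constants in $O(\cdot)$ and $\lesssim$ depend only on $p$ and on the exponent in the bound on $m$. Put
$$s_0=n^{1-2/p}\varepsilon^{-4/p}.$$
If $\varepsilon\le n^{-1/2}$, then $s_0\ge n$ and exact counting takes $O(s_0\log n)$ bits. We therefore assume $\varepsilon\ge n^{-1/2}$.

### Previous results

In arbitrary order, $\tilde O(n^{1-2/p}\varepsilon^{-2})$ bits suffice [G, GW]. In random order, $\Omega(n^{1-2/p})$ bits are necessary for constant $\varepsilon$ [LZ, BGL+].

The main theorem of Woodruff and Zhou [WZ, Theorem 1.1] states that $\tilde O(s_0)$ bits suffice in random order, for every $p>2$ and with no restriction on $\varepsilon$. Theirs is the only proof I know of. It combines the random-order heavy-hitter algorithm of [BGW] with the level sets of [IW], nested subsampling, level-dependent accuracies and randomized level boundaries.

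### What is new

**Theorem 1.** In random order, $F_p$ can be estimated in $O(s\log^2n)$ bits, where
$$
s=\begin{cases}s_0,&2<p\le4,\\ s_0+n^{1-3/p}\varepsilon^{-2},&p>4.\end{cases}
$$
In particular, $s\le2s_0$ if $p\le4$ or $\varepsilon\ge n^{-1/(2p-4)}$. The algorithm needs no advance knowledge of $m$ or $F_p$, and no random oracle.

The whole proof is Section 2. It consists of an unbiased estimator, a variance bound for a single item, and Chebyshev's inequality. The only streaming result it uses is a factor-2 estimate of $F_2$ [AMS], which selects a parameter.

For $p>4$ and small $\varepsilon$, Theorem 1 is weaker than the statement in [WZ]. That statement cannot be proved in full, because it is false.

**Theorem 2.** Let $p>4$. Estimating $F_p$ in random order, even on streams of length $O(n)$, requires

- (a) $\Omega(n^{1-3/p}\varepsilon^{-2})$ bits if $n^{-1/p}\le\varepsilon\le n^{-1/(2p-4)}$;
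- (b) $\Omega\big(n(\varepsilon^2n)^{-1/(p-2)}\big)$ bits if $n^{-1/2}\le\varepsilon\le n^{-1/p}$.

For example, take $p=8$ and $\varepsilon=n^{-1/8}$. Then [WZ] claims $\tilde O(n^{13/16})$ bits, but $\Omega(n^{14/16})$ are necessary.

Bound (a) matches Theorem 1 up to a factor $\log^2n$. Bound (b) exceeds $s_0=n(\varepsilon^2n)^{-2/p}$ by a positive power of $\varepsilon^2n$. In that range, $\tilde O(s_0)$ is therefore possible only if $\varepsilon^2n$ is polylogarithmic, and then exact counting achieves it. Thus **Theorem 1 and exact counting give the bound of [WZ] in every regime in which it is true.**

The gap in [WZ] lies in the heavy-hitter subroutine, whose guarantee they quote for all streams as their Theorem 2.1. With threshold $\theta$, the implementation in their appendix cuts the stream into about $\theta\sqrt{F_2}$ blocks and counts over more than $\theta^{-2}$ of them. This requires $F_2\gtrsim\theta^{-6}$. They apply it with $\theta^{-2}\approx s_0$, although $F_2$ may be $O(n)$.

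Their other two theorems are unaffected, and Section 4 gives short proofs of both. The separation between random and arbitrary order also survives for every $p>2$.

**Ideas used.** Counting an item from the moment it is sampled is *sample-and-hold* [GM, EV]. For a fixed sampling rate, estimator (3) below is known [CDK+; C, equation (5)], and its telescoping idea goes back to [AMS]. Looking for a repeat in a short window is the standard test for the needle problem [LZ, BGL+]. Our observation is that this test samples with a probability that can be computed exactly afterwards.

## 2. Proof of Theorem 1

For now, suppose that the updates carry independent uniform times in $[0,1]$ and arrive in time order. Suppose also that a window length $\beta\in(0,1)$ is given. Section 2.4 removes both assumptions.

### 2.1 The rule and the estimator

Consider an item with $f\ge1$ copies, at times $x_1<\dots<x_f$. Put
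$$x_0=0,\qquad g_j=x_j-x_{j-1},\qquad r_j=f-j+1.$$

> **Rule.** At the first $j$ with $g_j\le\beta$, record $x_{j-1}$ and open a counter for this copy and all later copies.

To apply the rule, we need to remember only the open counters and the updates of the last $\beta$ time units. If the counter opens at copy $j$, then at the end we know the pair $(x,r)=(x_{j-1},r_j)$.

Given $x_1,\dots,x_{j-1}$, the remaining $r_j$ copies are independent and uniform on $(x_{j-1},1)$. So $g_j\le\beta$ has conditional probability $\pi(x_{j-1},r_j)$, where
$$
\pi(x,r)=1-\Big(1-\frac{\beta}{1-x}\Big)_+^{r}\ge1-e^{-\beta r},
\qquad\text{and}\qquad
\omega(x,r):=\frac{1-\pi}{\pi}\le\frac1{\beta r}.\tag{1}
$$
Let $B_j$ be the indicator that $g_1,\dots,g_j$ all exceed $\beta$, with $B_0=1$. Put $u=\beta f$. Then
$$\mathbb EB_j\le e^{-\beta(r_1+\dots+r_j)}\le e^{-ju/2}.\tag{2}$$

Each item gets an estimate $Y$ of $f^p$, and we output the sum of these estimates. An item with no counter has $Y=0$. For $p\le4$, an item with record $(x,r)$ has
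$$Y=(r-1)^p+\frac{r^p-(r-1)^p}{\pi(x,r)}.\tag{3}$$

To cover $p>4$ as well, we generalize (3). Fix a polynomial $P$ with $P(0)=1$, and define
$$
v(x,r)=r^pP(x),\qquad \Delta_j=v(x_{j-1},r_j)-v(x_j,r_j-1).
$$
Let $d(x,r)$ be the mean of $\Delta_j$ given $(x_{j-1},r_j)=(x,r)$ and $g_j>\beta$. Set $d=0$ if $\pi=1$. The function $d$ does not depend on $f$. An item with record $(x,r)$ has
$$Y=v(x,r)+\omega(x,r)\,d(x,r).$$
Taking $P=1$ gives (3). We write $\pi_j,\omega_j,d_j$ for the values at $(x_{j-1},r_j)$.

**Lemma 3.** We have $\mathbb EY=f^p$ and
$$\operatorname{Var}Y=\sum_{j=1}^f\mathbb E\big[B_j(\Delta_j^2+\omega_jd_j^2)\big].$$

*Proof.* Let $D_j=-\Delta_j$ if $g_j>\beta$, and $D_j=\omega_jd_j$ otherwise. Since $v(0,f)=f^p$ and $v(x,0)=0$, telescoping gives
$$Y-f^p=\sum_{j=1}^fB_{j-1}D_j.$$
Given $x_1,\dots,x_{j-1}$, the mean of $D_j$ is $-(1-\pi_j)d_j+\pi_j\omega_jd_j=0$. The summands therefore have mean zero and are orthogonal. Their second moments are as stated, because $\pi_j\omega_j^2=(1-\pi_j)\omega_j$. ∎

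### 2.2 The variance for $p\le4$

**Lemma 4.** If $2<p\le4$ and $P=1$, then $\operatorname{Var}Y\lesssim\beta^{-p/2}f^p$.

*Proof.* Here $0\le\Delta_j,d_j\le pr_j^{p-1}$. By Lemma 3, (1) and (2),
$$\operatorname{Var}Y\le p^2f^{2p-2}\Big(1+\frac1u\Big)\sum_{j=1}^fe^{-ju/2}.$$
Put $\mu=\beta f^2=uf$.

- If $\mu\le1$, bound the sum by $f$. This gives $O(f^{2p}\mu^{-1})$.
- If $\mu>1$, bound the sum by $1/(e^{u/2}-1)\le\min(2/u,\,8/u^2)$. This gives $O(f^{2p}\mu^{-2})$.

Since $1\le p/2\le2$, in both cases the bound is $O(f^{2p}\mu^{-p/2})=O(\beta^{-p/2}f^p)$. ∎

### 2.3 The variance for $p>4$

For larger $p$ we also use the elapsed time. If $r$ copies remain at time $x$, the natural guess for $f^p$ is $r^p(1-x)^{-p}$. Accordingly, let $P$ be the Taylor polynomial of $(1-x)^{-p}$ at $0$ of degree $q=\lceil p\rceil$. Since $(1-x)^{-p}$ solves $py=(1-x)y'$, we have
$$pP(x)-(1-x)P'(x)=O(x^q)\quad\text{on }[0,1].\tag{4}$$

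**Lemma 5.** For $p>4$ and this $P$, we have $\operatorname{Var}Y\lesssim\beta^{-p/2}f^p+\beta^{-1}f^{2p-3}$.

*Proof.* Write $(x,r,g)=(x_{j-1},r_j,g_j)$. Expanding $(1-1/r)^p$ and $P(x+g)$ to first order gives
$$\Delta_j=r^{p-1}\big[pP(x)-rgP'(x)+O(1/r+rg^2)\big].$$
In particular, $|\Delta_j|\lesssim f^{p-1}(1+fg_j)$.

Given $g>\beta$, we have $g=\beta+(1-x-\beta)\xi$, where $\xi$ is the minimum of $r$ independent uniforms on $[0,1]$. Here $\mathbb E\xi=1/(r+1)$ and $\mathbb E\xi^2\le2/r^2$. So the conditional means of $rg$ and $rg^2$ are $1-x+O(r\beta+1/r)$ and $O(r\beta+1/r)$, respectively. By (4),
$$|d_j|\lesssim r^{p-1}(x^q+r\beta+1/r).$$
Using (1) and $r\le f$, we obtain
$$\Delta_j^2+\omega_jd_j^2\lesssim\beta^{-1}f^{2p-3}\big[x_j^{2q}+u(1+fg_j)^2+u^2+f^{-2}\big].$$

Each gap $g_j$ has the law of $x_1$. Also, for each integer $c\ge1$,
$$\mathbb Ex_j^c=\prod_{l=0}^{c-1}\frac{j+l}{f+1+l}\le c!\,(j/f)^c.$$
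Lemma 3, Cauchy–Schwarz and (2) now give
$$\operatorname{Var}Y\lesssim\beta^{-1}f^{2p-3}\sum_{j=1}^fe^{-ju/4}\big[(j/f)^{2q}+u+u^2+f^{-2}\big].$$
The last three terms contribute $O(1)$ to the sum. In the first term, lower the exponent $2q$ to $a=p/2-2>0$, and use $\sum_{j\ge1}j^ae^{-ju/4}\lesssim u^{-a-1}$. Its contribution to the variance is then at most a constant times
$$\beta^{-1}f^{2p-3}f^{-a}(\beta f)^{-a-1}=\beta^{-p/2}f^p.\qquad∎$$

### 2.4 Completing the proof

Let $k=\lceil Cs\rceil$ for a large constant $C$. We store the first $k$ updates, so we may assume $m>k$. Suppose that
$$\frac{k}{4F_2}\le\beta\le\frac{k}{F_2}.\tag{5}$$
Then $\beta<1$, because $F_2\ge m$.

**Accuracy.** The estimates of different items are independent, and their sum has mean $F_p$. Hölder's inequality gives $F_2\le n^{1-2/p}F_p^{2/p}$, so
$$\beta^{-p/2}F_p\le(4/C)^{p/2}\varepsilon^2F_p^2.$$
For $p>4$ we also have $F_2\le F_3\le n^{1-3/p}F_p^{3/p}$ and $F_{2p-3}\le F_p^{2-3/p}$, so
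$$\beta^{-1}F_{2p-3}\le(4/C)\,\varepsilon^2F_p^2.$$
By Lemmas 4 and 5 and Chebyshev's inequality, the error exceeds $\varepsilon F_p$ with probability at most $0.1$.

**Number of counters.** Each of an item's $f$ gaps is at most $\beta$ with probability $1-(1-\beta)^f\le\beta f$. The expected number of counters is thus at most $\beta F_2\le k$. We abandon a run that opens more than $100k$ counters, which has probability at most $0.01$.

**Supplying the times.** Stamp the $l$-th update with $t_l=E_1+\dots+E_l$, where the $E_l$ are fresh exponential variables of mean 1. At the end, put $H=t_{m+1}$. Given $H$, the ratios $t_l/H$ are the order statistics of $m$ independent uniforms. Since the stream is in random order, this gives the updates independent uniform times. The rule with $\beta=b/H$ asks whether two stamps differ by at most $b$, so it can run before $H$ is known.

**Supplying $\beta$.** Run the rule in parallel for $b=2k,k,k/2,\dots$, using $O(\log n)$ values so that the last is below $k/(4m)$. Also run the $O(\log n)$-bit sketch of [AMS]. It returns $\tilde F\in[F_2,2F_2]$ with probability $0.99$, and its output does not depend on the order.

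With probability $1-o(1)$ we have $m/2\le H\le2m$. Since $m\le F_2\le m^2$, it follows that $kH/\tilde F\in[k/(4m),2k]$. Use the run with
$$\frac{kH}{2\tilde F}<b\le\frac{kH}{\tilde F}.$$
This run satisfies (5). The choice depends only on $H$ and $\tilde F$, so the analysis above applies conditionally on them.

**Space.** All runs share a buffer of the last $20k$ stamped updates. It covers the last $2k$ clock units unless some $20k$ consecutive $E_l$ sum to at most $2k$. That has probability at most $m(2k)^{20k}/(20k)!=o(1)$. In all we store $O(k\log n)$ numbers.

It suffices to keep $O(\log n)$ bits of each. Stamps and their differences have densities at most 1, so rounding changes a comparison with probability $o(1)$. Moreover, $Y$ is an $n^{O(1)}$-Lipschitz function of $(x,\beta)$ in the range used, because $\pi\ge\beta\ge n^{-O(1)}$.

The total failure probability is at most $0.12+o(1)$. This proves Theorem 1. ∎

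## 3. Proof of Theorem 2

This section is needed only to show that the restriction on $\varepsilon$ cannot be removed. The hard distributions are invariant under permuting positions, so a random-order algorithm must succeed on them. Fixing its coins, we may assume that it is deterministic. It uses $S$ bits and may know its position in the stream.

### 3.1 One frequent item

The idea is that the first copies of a frequent item pass before the algorithm can recognize it, and their number fluctuates. The next lemma is a one-pass variant of the needle bounds of [LZ, BGL+], with the needle revealed at the end. Its proof uses the information measure of [BGW].

**Lemma 6.** Let $X_1,\dots,X_N,J$ be independent and uniform in $[n]$. Let $M^K$ be the state after reading $X$ with a uniformly random set of $K$ positions overwritten by $J$. The total variation distance between $(J,M^K)$ and $(J,M^0)$ is at most $16K\sqrt{S/N}$.

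*Proof.* Fix the positions $a_1<\dots<a_K$ and put $a_{K+1}=N+1$. For $0\le l\le K$, let $W_l$ be the state just before position $a_{l+1}$. All probabilities below refer to the stream with nothing overwritten.

The $W_l$ form a Markov chain. For each value of $J$, overwriting multiplies its $l$-th transition probability by
$$(1+y_l)^2:=\frac{\Pr[W_l\mid W_{l-1},\,X_{a_l}=J]}{\Pr[W_l\mid W_{l-1}]},\qquad y_l\ge-1.$$
This ratio has mean 1 given $J,W_0,\dots,W_{l-1}$. Hence $y_l$ and $-y_l^2/2$ have the same conditional mean. With $\eta=\sum_l\mathbb Ey_l^2$, orthogonality of martingale differences gives $\mathbb E|\sum_ly_l|\le\sqrt\eta+\eta/2$. Also
$$\prod_l(1+y_l)\ge1-\Big|\sum_ly_l\Big|-4\sum_ly_l^2.$$
This is trivial if some $y_l<-1/2$, and otherwise follows from $\ln(1+y)\ge y-y^2$. The distance is therefore at most
$$\mathbb E\Big(1-\prod_l(1+y_l)^2\Big)_+\le2\sqrt\eta+9\eta.$$
Since the distance is also at most 1, it is at most $11\sqrt\eta$.

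Squared Hellinger distance is at most relative entropy, so $\mathbb Ey_l^2\le I(X_{a_l};W_l\mid W_{l-1})$. Let $M_b$ be the state after $X_1,\dots,X_b$. For every $b$, the chain rule gives
$$\sum_{a\le b}I(X_a;M_b\mid M_{a-1})=\sum_{a\le b}I(X_a;M_b\mid X_1,\dots,X_{a-1})\le S.$$
Now average over the positions. A pair $(a,b)$ equals some $(a_l,a_{l+1}-1)$ with probability at most $(K/N)^2$ if $b<N$, and at most $K/N$ if $b=N$. So the average of $\eta$ is at most $2K^2S/N$. Jensen's inequality finishes the proof. ∎

**Lemma 7.** Take $n$ independent uniform updates, and let $\nu=O(n)$ be the mean of their $p$-th moment. Overwrite any fixed $Z\ge1$ positions by an independent uniform item $J$. With probability at least $0.99$,
$$F_p=\nu+Z^p+O(\sqrt n+Z^{p-1}).$$

*Proof.* Before overwriting, the frequency of a given item, or of the item at a given position, has bounded moments of every fixed order. By the Efron–Stein inequality, the original $p$-th moment has variance $O(n)$. Deleting $Z$ updates lowers it by $O(Z)$ in expectation. If $J$ then has frequency $y$, adding $Z$ copies raises it by $Z^p+O(Z^{p-1}y+Zy^{p-1})$. Apply Markov's inequality. ∎

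**Proof of Theorem 2(a).** Put $\phi=n^{1/p}$ and $\rho=\phi/n$. Take $n$ uniform updates and overwrite each by $J$ independently with probability $\rho$. The number $Z$ of overwritten positions lies in $[\phi/2,2\phi]$ with probability $1-o(1)$.

Since $\varepsilon\phi\ge1$, the error in Lemma 7 is $O(\varepsilon n)$. Let $\hat F$ be the algorithm's output and put $\hat Z=(\hat F-\nu)_+^{1/p}$. For some constant $C_1\ge1$, with probability at least $0.65$,
$$|\hat Z-Z|\le|\hat Z^p-Z^p|/Z^{p-1}\le C_1\varepsilon\phi.\tag{6}$$

Let $t=(C_2\varepsilon\phi)^2$ for a large constant $C_2$, and let $N=\lceil t/\rho\rceil$. The upper bound on $\varepsilon$ gives $N=o(n)$. Let $K\sim\operatorname{Bin}(N,\rho)$ count the overwritten positions among the first $N$. Then $\mathbb EK\le2t$, and $K$ takes each value with probability $O(t^{-1/2})$.

Now feed the algorithm the first $N$ updates *without* overwriting them, and leave everything else unchanged. By Lemma 6, the probability that $|\hat Z-Z|\le C_1\varepsilon\phi$ changes by at most $32t\sqrt{S/N}$. In this experiment $K$ is independent of $\hat Z-(Z-K)$. That probability is therefore $O(C_1/C_2)$, which is at most $0.1$ for large $C_2$. Comparing with (6) gives
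$$S\gtrsim\frac N{t^2}\ge\frac1{\rho t}\gtrsim n^{1-3/p}\varepsilon^{-2}.\qquad∎$$

### 3.2 Many frequent items

This argument is in the spirit of reconstruction from noisy sums [DN]. We use the Kolmogorov–Rogozin inequality [R]:

> Suppose that each of $N$ independent variables lies in any given interval of length $\ell$ with probability at most $1-\delta$. Then their sum lies in any given interval of length $\ell$ with probability $O((N\delta)^{-1/2})$.

**Proof of Theorem 2(b).** Put $\lambda=C(\varepsilon^2n)^{1/(p-2)}$ for a large constant $C$, and $h=n\lambda^{-p}$. We must show $S=\Omega(n/\lambda)$. If $h<C$, this follows from part (a) at accuracy $n^{-1/p}$. So assume $h\ge C$, and suppose for a contradiction that $S\le n/(16\lambda)$. Implied constants below do not depend on $C$.

*The input.* Independently for each item, let $\lambda_i=\lambda$ with probability $\lambda^{-p}$, and $\lambda_i=1$ otherwise. Let $f_i$ be Poisson with mean $\lambda_i$, and order the copies by independent uniform times. Then $\mathbb EF_p=O(n)$, and $m=O(n)$ with probability $1-o(1)$.

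Split the stream at time $1/\lambda$ into a prefix and a suffix, with counts $A_i$ and $R_i$. Given $\lambda_i$, these are independent Poisson variables.

Call $i$ *free* if $A_i=1$. If $A_i=0$, call it free with probability $\lambda_i/\lambda$. Given $\lambda_i$, each of these two ways of being free has probability $(\lambda_i/\lambda)e^{-\lambda_i/\lambda}$. So an item is free with probability between $2/(e\lambda)$ and $4/\lambda$. With probability $1-o(1)$, there are $L\ge n/(2\lambda)$ free items.

Let $Q$ record the set of free items and the $A_i$ of all other items. Given $Q$:

- The $A_i$ of the free items are independent fair bits, and the prefix is independent of the suffix.
- The $R_i$ are independent. A free item has $R_i=0$ with probability $\Omega(1)$, and $R_i\ge\lambda/2$ with probability $\Omega(\lambda^{1-p})$.

*Two prefixes with the same state.* Let $M$ be the state after the prefix. Independently draw a second prefix, with counts $A'$, from the conditional law given $(Q,M)$. Follow it by the same suffix, and call the resulting moment $F_p'$.

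The two streams produce the same output. They are independent and identically distributed given $Q$, $M$ and the suffix. By Jensen's inequality, the output is correct for both with probability at least $4/9-o(1)$. By Markov's inequality,
$$|F_p-F_p'|=O(\varepsilon n)\quad\text{with probability at least }0.4.\tag{7}$$

*The two moments are far apart.* Fix $Q$. Given $M=z$, each value of $A'$ has probability at most $2^{-L}/\Pr[M=z]$. A Hamming ball of radius $L/4$ has at most $2^Le^{-L/8}$ points. Summing over $z$, the probability that $A$ and $A'$ differ in fewer than $L/4$ places is at most $2^Se^{-L/8}=o(1)$.

Otherwise, given $Q,A,A'$, the difference $F_p-F_p'$ is a sum of at least $n/(8\lambda)$ independent terms $\pm((R_i+1)^p-R_i^p)$. Apply Kolmogorov–Rogozin with $\ell=(\lambda/2)^{p-1}$ and $\delta=\Omega(\lambda^{1-p})$. The event in (7) has conditional probability
$$\lesssim(1+\varepsilon n/\ell)\,h^{-1/2}\lesssim C^{-1/2}+C^{1-p/2}.$$
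For large $C$ this contradicts (7). ∎

## 4. The other two theorems of Woodruff and Zhou

**Proposition 8** ([WZ, Theorem 1.3]). For $p>2$ and $\varepsilon=\Omega(n^{-1/p})$, one-pass estimation of $F_p$ on insertion-only streams in arbitrary order requires $\Omega(n^{1-2/p}\varepsilon^{-2})$ bits.

*Proof.* Let $\phi=n^{1/p}$. In a stream of $n$ uniform updates, overwrite by $J$ the last $\lceil\phi\rceil$ positions and $K$ random earlier ones. Take either $K=0$ or $K=\lceil C(1+\varepsilon\phi)\rceil$.

With $Z=\lceil\phi\rceil+K$, the main term of Lemma 7 is larger in the second case by at least $KZ^{p-1}$. For large $C$, this dominates both $\varepsilon n$ and the error terms. So a threshold on the output distinguishes the two cases with constant advantage. Lemma 6, applied for each fixing of the coins, gives $S=\Omega(n/K^2)=\Omega(n^{1-2/p}\varepsilon^{-2})$. ∎

**Proposition 9** ([WZ, Theorem 1.2]). For $p>2$, two passes and $O(s_0\log^2n)$ bits suffice to estimate $F_p=\sum_i|f_i|^p$ in arbitrary order, even with deletions.

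*Proof.* We use precision sampling [AKO], as [CPW] do for $p\le2$. Let $k=\lceil Cs_0\rceil$. Let the $U_i$ be pairwise independent and uniform on $\{1/N,2/N,\dots,1\}$, for a large prime $N=n^{O(1)}$. Put $w_i=\lceil U_i^{-1/p}\rceil$ and $z_i=w_if_i$. Since $p>2$, we have $\mathbb Ew_i^2=O(1)$. Hence $\|z\|_2^2=O(F_2)$ with probability $0.99$.

In the first pass, compute $\tilde F\in[F_2,2F_2]$ and put $T=(\tilde F/k)^{1/2}$. Also run CountSketch [CCF] on $z$. For any $k'$, it uses $O(k'\log^2n)$ bits and, with high probability, lists $O(k')$ items including all those with $z_i^2\ge\|z\|_2^2/k'$. With a suitable $k'=O(k)$, the list contains every item with $|z_i|\ge T$.

In the second pass, count the listed items exactly. Output
$$\sum_{i:\,|z_i|\ge T}\frac{|f_i|^p}{q_i},\qquad q_i=\Pr\big[w_i|f_i|\ge T\,\big|\,T\big].$$
Given $T$, this sum has mean $F_p$. As $N\ge T^p$, either $q_i=1$ or $q_i\ge|f_i|^p/(2T^p)$. The variance is therefore at most $2T^pF_p$, which is at most $2(2/C)^{p/2}\varepsilon^2F_p^2$ by Hölder's inequality. Apply Chebyshev's inequality. ∎

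## References

- [AKO] A. Andoni, R. Krauthgamer, K. Onak. Streaming algorithms via precision sampling. FOCS 2011.
- [AMS] N. Alon, Y. Matias, M. Szegedy. The space complexity of approximating the frequency moments. *J. Comput. Syst. Sci.* 58, 1999.
- [BGL+] M. Braverman, S. Garg, Q. Li, S. Wang, D. Woodruff, J. Zhang. A new information complexity measure for multi-pass streaming with applications. arXiv:2403.20283.
- [BGW] M. Braverman, S. Garg, D. Woodruff. The coin problem with applications to data streams. FOCS 2020.
- [C] E. Cohen. Stream sampling for frequency cap statistics. arXiv:1502.05955.
- [CCF] M. Charikar, K. Chen, M. Farach-Colton. Finding frequent items in data streams. *Theor. Comput. Sci.* 312, 2004.
- [CDK+] E. Cohen, N. Duffield, H. Kaplan, C. Lund, M. Thorup. Algorithms and estimators for summarization of unaggregated data streams. *J. Comput. Syst. Sci.* 80, 2014.
- [CPW] E. Cohen, R. Pagh, D. Woodruff. WOR and $p$'s: sketches for $\ell_p$-sampling without replacement. arXiv:2007.06744.
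- [DN] I. Dinur, K. Nissim. Revealing information while preserving privacy. PODS 2003.
- [EV] C. Estan, G. Varghese. New directions in traffic measurement and accounting. SIGCOMM 2002.
- [G] S. Ganguly. Polynomial estimators for high frequency moments. arXiv preprint, 2011.
- [GM] P. Gibbons, Y. Matias. New sampling-based summary statistics for improving approximate query answers. SIGMOD 1998.
- [GW] S. Ganguly, D. Woodruff. High probability frequency moment sketches. arXiv:1805.10885.
- [IW] P. Indyk, D. Woodruff. Optimal approximations of the frequency moments of data streams. STOC 2005.
- [LZ] S. Lovett, J. Zhang. Streaming lower bounds and asymmetric set-disjointness. arXiv:2301.05658.
- [R] B. A. Rogozin. An estimate for concentration functions. *Theory Probab. Appl.* 6, 1961.
- [WZ] D. Woodruff, S. Zhou. Separations for estimating large frequency moments on data streams. ICALP 2021. Theorem numbers refer to arXiv:2105.03773.
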